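# A short proof of the classification of weakly complete surfaces, without real analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mongodi, Slodkowski and Tomassini proved that a complex surface with a real-analytic plurisubharmonic exhaustion is a modification of a Stein space, is proper over an open Riemann surface, or is of Grauert type. We prove this from five short lemmas, which rest on Gronwall's inequality, Stokes' theorem and the linear Dirichlet problem. The proof works for every smooth plurisubharmonic exhaustion.

## 1. Introduction

A *surface* is a connected complex manifold of dimension 2. *Smooth* means $C^\infty$, and *psh* means plurisubharmonic.

**Theorem A.** *Let $X$ be a noncompact surface with a smooth psh exhaustion $\alpha$. Then one of the following holds.*

1. *$X$ is a proper modification of a Stein space of dimension 2.*
2. *$X$ has a proper holomorphic map onto an open Riemann surface.*
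3. *($X$ is of Grauert type.) Every connected component of every regular level of $\alpha$ is a compact Levi-flat hypersurface in which all complex leaves are dense.*

### Previous results

For real-analytic $\alpha$, this is the main classification theorem of Mongodi and Tomassini [MT, Theorem 3.6]. The only proof I know is that of Mongodi, Slodkowski and Tomassini [MST, Theorem 4.4]. Besides the solution of the Levi problem, it uses:

- the theory of minimal kernels and local maximum sets [ST], which relies on Shcherbina's theorem on hulls of graphs [Sh1];
- the holomorphic extension of real-analytic Levi foliations;
- Sacksteder's theorem on exceptional minimal sets [Sa];
- Nishino's fibration theorem [Ni];
- Ohsawa's theorem on holomorphic convexity [Oh].

Related results on real-analytic boundaries are in [DO] and [Si].

For smooth $\alpha$, the classification was known when the minimal kernel is all of $X$ [MT, Theorem 4.4]. It was also known for domains in a surface that has a real-analytic psh exhaustion [MS]. See [BM] for further partial results. The general smooth case is left open in [MT, §4.1].

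### What is new

The proof below uses none of the five ingredients just listed, and no result of [MT], [MST] or [ST]. In particular, the case of Nishino's theorem that we need is proved directly in Lemma 5. The proof also removes the hypothesis of real analyticity, which to my knowledge is new. Borrowed ideas are credited where they occur.

Sections 2–5 contain the whole proof of Theorem A. Section 6 recovers Theorems 3.8, 3.12, 4.4 and 4.14 of [MT]. The finer description of real-analytic Grauert-type surfaces in [MT, Proposition 3.7] is a separate statement and is not treated here.

### Classical results used

**(D) The Dirichlet problem** (see [GT, Chapters 3 and 6]). Let $P$ be a real second-order elliptic operator with smooth coefficients and no zeroth-order term, on a compact connected manifold with nonempty smooth boundary. For smooth boundary values, $Pu=0$ has a solution that is smooth up to the boundary. A nonconstant solution attains its extrema only on the boundary, and $du\ne0$ at such points (Hopf's lemma).

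**(S) Stein factorization.** A nonconstant proper holomorphic map from a connected complex manifold $U$ to a disc factors through a proper map $\pi$ onto a Riemann surface $R_U$. The fibres of $\pi$ are the connected components of the original fibres, and $\pi_*\mathcal O_U=\mathcal O_{R_U}$.

**(G) Grauert's theorem** [Gr, Na]. Suppose a connected noncompact complex manifold has a smooth exhaustion that is strictly psh outside a compact set. Then it has a proper map onto a normal Stein space, its Remmert reduction. This map contracts finitely many connected compact analytic sets to points and is biholomorphic elsewhere.

**(R) Runge exhaustion** [GRe, Na, St]. On a normal Stein space, a continuous function $p$ that is psh off a finite set is psh, and the components of $\{p<c\}$ are Stein and Runge. An increasing union of Stein spaces, each open and Runge in the next, is Stein.

## 2. Notation

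Fix a Hermitian metric on the surface $X$, with form $\omega$. Put $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$. The letter $M$ denotes positive constants. A *compact curve* is a nonsingular connected compact complex curve.

Let $\alpha$ be a smooth psh function, and put
$$\eta=d^c\alpha,\qquad \Omega=d\eta\ge0 .$$
Where $d\alpha\neq0$, the complex tangent line to the levels of $\alpha$ is $H=\ker d\alpha\cap\ker\eta$. The vector fields $N=\nabla\alpha/|\nabla\alpha|^2$ and $T=JN$ satisfy
$$d\alpha(N)=\eta(T)=1,\qquad d\alpha(T)=\eta(N)=0 .$$

For a $C^2$ function $u$, put $Lu=dd^cu(h,Jh)$, where $h$ is a unit vector of $H$. The Levi form of the levels is $\lambda=L\alpha\ge0$. Since $\Omega\ge 0$, the Cauchy–Schwarz inequality gives, on compact subsets of $\{d\alpha\ne0\}$,
$$|\Omega(h,v)|\le M\sqrt\lambda\,|h|\,|v|\qquad(h\in H,\ v\in TX).\tag{1}$$

A *regular component* is a compact connected component $Y$ of a regular level of $\alpha$. It is Levi flat when $\lambda=0$ on $Y$. We call a compact set $K\subset Y$

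- *good* if $Lu>0$ on $K$ for some $u\in C^2(X)$, which by approximation may be taken smooth;
- *flat* if $K\ne\emptyset$, $\lambda=0$ on $K$, and $K$ contains every smooth path tangent to $H$ that meets $K$.

## 3. A single regular level

Throughout this section, $Y$ is a regular component.

**Lemma 1.** *If $Y$ is not good, it contains a flat set.*

*Proof.* If the intersection of a chain of compact sets is good, then by compactness so is some member of the chain. By Zorn's lemma there is therefore a minimal compact set $K\subset Y$ that is not good. It is nonempty, and for $u\in C^2(X)$,
$$Lu\ge0\text{ on }K\quad\Longrightarrow\quad Lu=0\text{ on }K.\tag{2}$$
Indeed, otherwise minimality gives $v$ with $Lv>0$ on $K\cap\{Lu=0\}$, and then $L(v+Au)>0$ on $K$ for large $A$. Taking $u=\alpha$ in (2) gives $\lambda=0$ on $K$.

Now work in a chart of $Y$, with its Euclidean metric. Let $x$ be close to $K$, and let $p\in K$ be a point nearest to $x$. We claim that $x-p\perp H_p$. Choose a smooth function $f$ on $X$ that is negative on $K\setminus\{p\}$ and is given on $Y$ near $p$ by
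$$f(y)=|p-x|^2-|y-x|^2-|y-p|^2 .$$
If the claim fails, then $df|_{H_p}\ne0$. The function $u=(f+\delta)_+^3$ satisfies
$$Lu=3(f+\delta)_+\Big((f+\delta)Lf+2\,\big|df|_H\big|^2\Big).$$
The set $K\cap\{f>-\delta\}$ shrinks to $p$ as $\delta\downarrow0$. So for small $\delta$ we have $Lu\ge0$ on $K$ and $Lu(p)>0$. This contradicts (2) and proves the claim.

Let $x(s)$ be a path tangent to $H$, and put $\sigma(s)=\operatorname{dist}(x(s),K)^2$. This function is locally Lipschitz, and $\sigma'=2\langle x-p,x'\rangle$ almost everywhere, with $p$ as above. The vector $x'\in H_x$ lies within $M|x-p|$ of $H_p$, so $|\sigma'|\le M\sigma$. By Gronwall's inequality, the closed set $\{s:x(s)\in K\}$ is also open. Hence $K$ is flat. ∎

The last paragraph is Bony's invariance argument [Bo]. For other approaches to such sets, see [ST, Sh2, Si]. The next proof is a simple case of the Denjoy–Schwartz–Sacksteder argument on the lengths of gaps.

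**Lemma 2.** *A flat set $K\neq Y$ contains a compact curve.*

*Proof.* Let $V$ be a local section of $H$. Its flow preserves $K$, and the Lie derivative $\mathcal L_V\eta=\iota_V\Omega$ vanishes on $K$ by (1). So the flow preserves $\eta$ at the points of $K$. Hence, for $p\in K$ and a local frame $V_1,V_2$ of $H$, the small disc
$$(s_1,s_2)\mapsto\exp(s_1V_1)\exp(s_2V_2)\,p$$
lies in $K$ and is tangent to $H$. As in the Frobenius theorem, these discs fit together into disjoint immersed complex curves, the *leaves* of $K$. Since $K$ is compact, the discs have uniform size. So each leaf is complete in the induced metric, and its unit balls have area bounded below.

Let $\tau_t$ be the flow of $T$ on $Y$. The $\tau_t$-translates of the disc through a boundary point of $K$ in $Y$ fill a neighbourhood of that point. So some orbit meets both $K$ and $Y\setminus K$. Thus there are $x_0\in K$ and $0<\varepsilon<1$ with
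$$\tau_t(x_0)\notin K\quad\text{for }0<t<\varepsilon,\tag{3}$$
or the same holds for $-\varepsilon<t<0$. The two cases are symmetric, so assume (3).

Let $F$ be the leaf through $x_0$, and let $r$ be the distance from $x_0$ in $F$. The 1-forms $\beta_t=(\tau_t|_F)^*\eta$ satisfy $\beta_0=0$ and, by (1), $\dot\beta_0=(\iota_T\Omega)|_F=0$. Since $Y$ is compact, we can fix $M$ with $|\beta_t|\le Mt^2$ on $F$ for $0\le t\le1$. We claim that
$$\tau_t(x)\notin K\quad\text{for }x\in F,\quad 0<t<\ell(x):=\frac1{\varepsilon^{-1}+Mr(x)} .\tag{4}$$

Suppose that $\tau_{t_0}(x)\in K$ with $0<t_0<\ell(x)$. Let $\gamma$ be a unit-speed path in $F$ of length $r(x)$ from $x$ to $x_0$. Solve
$$t'(s)=-\beta_{t(s)}(\gamma'(s)),\qquad t(0)=t_0 .$$
Since $|(1/t)'|\le M$, the solution stays in $(0,\varepsilon)$ along the whole of $\gamma$. The equation says that the path $\tau_{t(s)}(\gamma(s))$ is tangent to $H$, so this path stays in $K$. Its endpoint contradicts (3), and (4) follows.

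By (4), the map $(x,t)\mapsto\tau_t(x)$ is injective on $\{x\in F,\ 0<t<\ell(x)\}$. Its Jacobian is bounded below and $Y$ has finite volume, so $\int_F\ell<\infty$.

If $F$ were noncompact, it would contain points $x_k$ with $r(x_k)=2k$ for all $k\ge1$. The open unit balls about these points are disjoint, and the $k$-th contributes at least a constant times $1/k$ to $\int_F\ell$. This is impossible, so $F$ is compact. ∎

**Lemma 3.** *Let $C\subset Y$ be a compact curve. There are a disc $\Delta\subset\mathbb R^2$ and a diffeomorphism $\Phi$ of $C\times\Delta$ onto a neighbourhood of $C$ in $X$ such that every $C_\zeta=\Phi(C\times\{\zeta\})$ is a complex curve.*

*Proof.* For $\zeta=(a,b)$, put $V=aN+bT$ and $\Phi(x,\zeta)=\exp(V)\,x$. Since $TC=H|_C$, this is a diffeomorphism onto a neighbourhood of $C$ when $\Delta$ is a small disc about $0$.

Fix $\zeta\in\Delta$. For $0\le t\le1$, put
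$$f_t=\exp(tV)|_C,\qquad \beta_t=f_t^*\eta,\qquad \lambda_t=\lambda\circ f_t .$$
The function $\alpha\circ f_t$ is constant on $C$. Hence $df_t=P_t+\beta_t\otimes T$, where $P_t$ takes values in $H$. If $\Delta$ is small, $P_t$ is bounded and has determinant at least $1/2$ in oriented orthonormal frames.

We have $d\beta_t=f_t^*\Omega$. Since $\eta(V)$ is constant, Cartan's formula gives $\dot\beta_t=f_t^*(\iota_V\Omega)$. Substituting the expression for $df_t$ and using (1), we get
$$d\beta_t\ge\Big(\tfrac12\lambda_t-M\sqrt{\lambda_t}\,|\beta_t|\Big)\,\omega|_C,
\qquad
|\dot\beta_t|\le M\big(\sqrt{\lambda_t}+|\beta_t|\big).$$
By Stokes' theorem, $\int_Cd\beta_t=0$. So the first inequality gives $\|\sqrt{\lambda_t}\|\le M\|\beta_t\|$ in $L^2(C)$. The second then gives $\|\dot\beta_t\|\le M\|\beta_t\|$.

As $\beta_0=0$, Gronwall's inequality yields $\beta_1=0$. Thus $C_\zeta$ is tangent to $H$, and so it is a complex curve. ∎

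## 4. Two global lemmas

The first lemma is a version of an argument of Grauert and Riemenschneider [GRi]. In dimension 2 it needs no Kähler metric. Domains are connected.

**Lemma 4.** *Let $D\Subset X$ be a pseudoconvex domain with nonempty smooth boundary. Every locally constant real function on $\partial D$ extends to a function $u\in C^\infty(\overline D)$ that is pluriharmonic in $D$. If $\partial D$ is disconnected, it is Levi flat.*

*Proof.* By (D), solve $dd^cu\wedge\omega=0$ with the given boundary values. The two eigenvalues of $dd^cu$ have sum zero. So $(dd^cu)^2\le0$, with equality only where $dd^cu=0$.

Let $\rho$ be a defining function of $D$. Along $\partial D$ we have $du=g\,d\rho$ for a smooth function $g$, and hence $d^cu=g\,d^c\rho$. Stokes' theorem and pseudoconvexity give
$$0\ge\int_D(dd^cu)^2=\int_{\partial D}g\,d^c\rho\wedge d(g\,d^c\rho)=\int_{\partial D}g^2\,d^c\rho\wedge dd^c\rho\ge0 .$$
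Thus $dd^cu=0$, and the Levi form of $\partial D$ vanishes wherever $g\ne0$.

If $\partial D$ is disconnected, prescribe the value $1$ on one component and $0$ on the others. Then $g$ has no zeros, by Hopf's lemma. ∎

The second lemma is a form of Nishino's theorem [Ni]. We remove two tubes of curves, apply Lemma 4, and take the quotient of two closed holomorphic 1-forms. This last device is due to Castelnuovo and de Franchis. Napier and Ramachandran used it for Kähler manifolds with three ends [NR].

**Lemma 5.** *Let the noncompact surface $X$ be an increasing union of smoothly bounded pseudoconvex domains $D_n\Subset X$. Suppose $X$ contains a family of curves $C_\zeta$ as in Lemma 3. Then $X$ has a proper holomorphic map onto an open Riemann surface.*

*Proof.* We use the following elementary fact.

$(*)$ If $f,g$ are holomorphic, $f$ is nonconstant and $df\wedge dg=0$, then $g$ is locally constant on each level set of $f$.

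Indeed, near a generic point of the level set there are coordinates $(z,w)$ with $f=\text{const}+w^m$, and then $\partial g/\partial z=0$.

*Step 1: a meromorphic function.* Choose three disjoint closed discs $B_j\subset\Delta$. The tubes $E_j=\Phi(C\times B_j)$ have connected Levi-flat boundaries. Take $n$ so large that $D_n$ contains all three. Then $D=D_n\setminus(E_1\cup E_2)$ is a smoothly bounded pseudoconvex domain.

For $j=1,2$, Lemma 4 gives a pluriharmonic function $u_j$ on $D$, equal to $1$ on $\partial E_j$ and to $0$ on the rest of $\partial D$. Both functions are constant on each compact curve $C_\zeta\subset D$. So the holomorphic 2-form $\partial u_1\wedge\partial u_2$ vanishes on an open set, and hence on $D$. Therefore
$$\partial u_2=q\,\partial u_1$$
for a meromorphic function $q$ on $D$. Differentiating gives $dq\wedge\partial u_1=0$.

The function $q$ is not constant. On $\partial D_n$, the form $du_2$ is a real multiple of $du_1$, which is nonzero by Hopf's lemma. So a constant $q$ would be real, and $u_2-qu_1$ would be constant. But $u_2-qu_1$ would equal $0$ on $\partial D_n$ and $1$ on $\partial E_2$.

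*Step 2: compact fibres.* Locally $u_1=\operatorname{Re}g$, where $g$ is holomorphic and nonconstant and $dq\wedge dg=0$. By $(*)$, $g$ is constant on every branch of every level curve of $q$. At a point of indeterminacy $p$ of $q$, the function $g-g(p)$ would therefore vanish on infinitely many distinct branches through $p$, which is impossible. So $q:D\to\mathbb P^1$ is holomorphic.

Call a connected component $Z$ of a level set of $q$ a *fibre*. By $(*)$, it lies in a set $\{u_1=s\}$, and $0<s<1$ by the maximum principle. Since $u_1$ takes only the values $0$ and $1$ on $\partial D$, the fibre $Z$ is compact.

Choose a small neighbourhood $U_0\Subset D$ of $Z$ with $q(Z)\notin q(\partial U_0)$, and a disc $B$ about $q(Z)$ that misses $q(\partial U_0)$. Let $U$ be the component of $U_0\cap q^{-1}(B)$ containing $Z$. Then $q:U\to B$ is proper. By (S), $U$ is a union of fibres, and these form a Riemann surface $R_U$.

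*Step 3: gluing.* Repeat the construction for every large $n$ and every pair of the three tubes. The resulting domains cover $X$. The intersection of any two, $D$ and $D'$, is connected and contains an open set filled by curves $C_\zeta$. As in Step 1, $\partial u_1\wedge\partial u_1'=0$ there, and hence $dq\wedge dq'=0$.

By $(*)$, the intersection of a fibre of $q$ with a fibre of $q'$ is open in both. It is also compact, so the two fibres are disjoint or equal.

The fibres therefore partition $X$. Let $R$ be the quotient space. It is Hausdorff because the neighbourhoods $U$ can be taken arbitrarily small. The $R_U$ form an open cover of $R$, and their complex structures agree because each is given by the direct image of $\mathcal O_X$. The map $X\to R$ is holomorphic and proper. Finally, $R$ is noncompact because $X$ is. ∎

## 5. Proof of Theorem A

Fix $x_*\in X$. By Sard's theorem, choose regular values $c_n\uparrow\infty$ with $c_1>\alpha(x_*)$. Let $D_n$ be the component of $\{\alpha<c_n\}$ containing $x_*$. These smoothly bounded pseudoconvex domains exhaust $X$.

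If some regular component contains a compact curve, Lemmas 3 and 5 give **case 2**. Assume from now on that none does.

By Lemmas 1 and 2, every regular component is good or Levi flat. By Lemma 4, each $\partial D_n$ is connected or Levi flat. So, after passing to a subsequence, either every $\partial D_n$ is Levi flat or every $\partial D_n$ is a good regular component.

*Suppose every $\partial D_n$ is Levi flat.* By Stokes' theorem,
$$\int_{D_n}e^{2\alpha}\big(\Omega^2+2\,d\alpha\wedge\eta\wedge\Omega\big)=\int_{D_n}(dd^ce^\alpha)^2=e^{2c_n}\int_{\partial D_n}\eta\wedge\Omega=0 .\tag{5}$$
Both terms on the left are nonnegative, so $d\alpha\wedge\eta\wedge\Omega=0$ on $X$. Thus every regular component $Y$ is Levi flat. The closure of a leaf of $Y$ is a union of leaves, hence a flat set. By Lemma 2 it equals $Y$. This is **case 3**.

*Suppose every $\partial D_n$ is good.* Choose a smooth $u$ with $Lu>0$ on $\partial D_n$. The function $u-\log(c_n-\alpha)$ exhausts $D_n$, and
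$$dd^c\big(u-\log(c_n-\alpha)\big)\ge dd^cu+\frac{d\alpha\wedge\eta}{(c_n-\alpha)^2}>0$$
near $\partial D_n$. By (G), $D_n$ is a proper modification of its Remmert reduction $S_n$.

The function $\alpha$ is constant on connected compact analytic sets, so it descends to a continuous function on $S_{n+1}$. This identifies $S_n$ with a component of $\{\alpha<c_n\}\subset S_{n+1}$. By (R), $S_n$ is Runge in $S_{n+1}$, and $S=\bigcup S_n$ is Stein. The reductions glue to a proper modification $X\to S$. This is **case 1**. ∎

## 6. The other theorems of [MT]

Nothing in this section is needed for Theorem A. The minimal kernel $\Sigma_X$ is the set of points at which no smooth psh exhaustion is strictly psh. The following lemma relates it to good components.

**Lemma 6.** *Let $Y$ be a good regular component. There is a smooth function $w$, supported arbitrarily near $Y$, such that for all small $\varepsilon>0$ the function $e^\alpha+\varepsilon w$ is psh on $X$ and strictly psh on a fixed neighbourhood of $Y$.*

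*Proof.* Put $\Theta=dd^ce^\alpha=e^\alpha(\Omega+d\alpha\wedge\eta)$, and choose a smooth $u$ with $Lu>0$ on $Y$. On a thin band of levels around $Y$ we have $dd^cu\ge2m\omega-M\Theta$ for some $m>0$.

Let $\kappa$ be a cut-off supported in this band, depending only on $\alpha$ there, and equal to $1$ near $Y$. For $w=\kappa^2u$,
$$dd^cw=\kappa^2dd^cu+2\kappa\,(d\kappa\wedge d^cu+du\wedge d^c\kappa)+u\,dd^c\kappa^2 .$$
The last term is at least $-M\Theta$. By Cauchy–Schwarz, the middle term is at least $-m\kappa^2\omega-M\Theta$. So $dd^cw\ge m\kappa^2\omega-M\Theta$, which proves the lemma. ∎

**The case $\Sigma_X=X$** [MT, Theorem 4.4]. By Lemma 6 no regular component is good, so Section 5 gives case 2 or case 3.

In case 3, consider a band of connected regular levels. There (1) gives $\Omega=\mu\,d\alpha\wedge\eta$ for a smooth function $\mu$, and $d\Omega=0$ gives $d\mu|_H=0$. Since the leaves are dense, $\mu=m(\alpha)$ for a smooth function $m$. As in [MT], any increasing solution of $\theta''+m\theta'=0$ makes $\theta\circ\alpha$ pluriharmonic on the band.

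**Exhaustions that are psh outside a compact set** [MT, Theorem 3.8]. Let $\phi$ be an exhaustion that is smooth and psh outside a compact set $K$, and let $c>\sup_K\phi$. Choose a smooth convex $\theta$ that vanishes on $(-\infty,c]$ and has $\theta'>0$ on $(c,\infty)$. Theorem A applied to $\theta\circ\phi$ gives the same three cases, with case 3 referring to the regular levels of $\phi$ above $\sup_K\phi$. If $\phi$ is real analytic off $K$, the identity theorem extends Levi flatness to every component of $X\setminus K$ that is not relatively compact.

**Coronae** [MT, Theorem 3.12]. A corona exhaustion is a proper surjective smooth psh function $X\to(0,\infty)$, and $\Sigma_X$ is now defined using such functions. Let $\alpha$ be a real-analytic one.

Suppose first that $d\alpha\wedge\eta\wedge\Omega\equiv0$. Then all regular levels are Levi flat. For regular values $a_n\downarrow0$ and $b_n\uparrow\infty$, the components of $\{a_n<\alpha<b_n\}$ through a fixed point are pseudoconvex and exhaust $X$. By Lemmas 2, 3 and 5, $X$ is of Grauert type or is proper over an open Riemann surface. In the latter case, a real-analytic subharmonic exhaustion of the base pulls back to a psh exhaustion of $X$, so $X$ is a "false corona".

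Otherwise, by analyticity, $\lambda$ vanishes on no open set. By Lemma 3, no regular component $Y$ contains a compact curve. Nor is $Y$ Levi flat: the computation (5) on a thin band just below $Y$ would have a nonpositive boundary term, forcing $\lambda=0$ on the band. So every $Y$ is good, by Lemmas 1 and 2.

By Lemma 6, $\Sigma_X$ then lies in the critical levels of $\alpha$. There are countably many of these, since $\alpha$ is real analytic. Moreover, small perturbations of $e^\alpha-1$ as in Lemma 6, near regular levels $b_n\uparrow\infty$, give a corona exhaustion whose levels at heights $e^{b_n}-1$ are strictly pseudoconvex. Thus $X$ is an increasing union of subcoronae with strictly pseudoconvex outer boundary.

**The Levi problem** [MT, Theorem 4.14]. This is independent of the classification, and a classical computation suffices. Let $D=\{\rho<0\}$ be a relatively compact, smoothly bounded pseudoconvex domain of any dimension. The hypothesis is that each point of $\partial D$ is a point of strict plurisubharmonicity of some psh function defined near all of $\partial D$. A finite sum $\psi$ of these functions is strictly psh near $\partial D$.

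Near $\partial D$, pseudoconvexity gives
$$dd^c\rho(v,Jv)\ge-M\big(|\rho|\,|v|^2+|v|\,|\partial\rho(v)|\big).$$
Hence, in $D$ near the boundary,
$$dd^c\big(-\log(-\rho)\big)(v,Jv)=\frac{dd^c\rho(v,Jv)}{|\rho|}+\frac{4|\partial\rho(v)|^2}{\rho^2}\ge-M|v|^2 .$$
So $A\psi-\log(-\rho)$ is strictly psh there for large $A$. By (G), $D$ is a modification of a Stein space.
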